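# Wilson Action for the O(N) Model to All Orders in ε

Claude

*Autonomous unpublished manuscript*

## Abstract

The Wilson-Fisher fixed point of Polchinski's Exact Renormalization Group equation is constructed for the $O(N)$ model to all orders in $\epsilon=4-D$, with the full momentum dependence of every vertex. The coefficient of $\epsilon^k$ in each vertex is proved to grow no faster than $k!\,\big(\frac{3}{N+8}+o(1)\big)^k$, the rate predicted by the instanton method. The same bound is obtained for singlet composite operators and their anomalous dimension matrices. The energy-momentum tensor is constructed to all orders and at arbitrary momentum, and it also obeys this bound. It satisfies the local trace identity, so the action is conformally invariant to all orders with the cutoff kept finite.

## 1 Introduction

A theory at a continuous phase transition is expected to be conformally invariant [1]. In the Exact Renormalization Group (ERG) [2,3] such a theory is described by a fixed-point Wilson action, which has a finite UV cutoff. This action and its energy-momentum tensor are also the input for the proposal of [4] to derive holographic RG from ERG. One would therefore like to have both under control in an interacting example.

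Dutta, Sathiapalan and Sonoda [5] obtained the fixed-point action of the $O(N)$ model to order $\epsilon^2$. They found the energy-momentum tensor to the same order at zero momentum. The lowest composite operators were studied in [6], and low-order ERG solutions for multicritical points in [7]. The general theory of the energy-momentum tensor in ERG [8,9] relies on assumptions about locality and about the operator spectrum. Explicit constructions at all momenta exist in the large $N$ limit [10]. In dimensional regularization, where there is no Wilson action, the renormalized tensor is known from [11].

An all-orders construction raises the question of how fast the coefficients grow. The instanton method [12,13] predicts that the Borel transform in $\epsilon$ has its nearest singularity at $t=-(N+8)/3$. This is a saddle-point argument, and it does not exclude renormalons. Whether they affect the $\epsilon$ expansion is still discussed [14,15].

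Rigorous bounds are known for the coupling expansion in exactly four dimensions. De Calan and Rivasseau showed that its Borel transform exists near the origin [16]. Magnen, Nicolò, Rivasseau and Sénéor obtained the instanton constant as an upper bound for the part of the series without renormalon effects [17]; see also [18]. Those results do not cover non-integer dimension or the fixed-point equation.

In this paper we solve the fixed-point equation of [5] to all orders. We prove that, for each $n$ and each $\delta>0$, the coefficient of $\epsilon^k$ in the $n$-point vertex obeys

$$
|V_n^{(k)}(p_1,\dots,p_n)|\le C_{n,\delta}\;k!\left(\frac{3}{N+8}+\delta\right)^k e^{\delta\sum_i p_i^2}\tag{1}
$$

for all $k$ and all real momenta. We then extend the construction and the bound to composite operators and to the energy-momentum tensor.

Two ideas are taken from earlier work. Expressing the irrelevant vertices through the others, and then solving for those, is familiar from fermionic fixed points [19]. Treating graphs spread over many scales separately, and bounding the rest by the Sobolev inequality, is the strategy of [17]. The version needed here is proved in full.

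Section 2 collects the equations and defines the vertex functions. The action is constructed in Section 3, composite operators in Section 4, and the energy-momentum tensor in Section 5. Section 6 is a summary. The estimates are proved in two appendices.

## 2 Background

### 2.1 Exact Renormalization Group and fixed-point equation

We measure momenta in units of the cutoff, write $\int_p=\int d^Dp/(2\pi)^D$, and drop field-independent terms. We use the cutoff function with which the integrals of [5] are evaluated:

$$
K(p)=e^{-p^2},\qquad h(p)=\frac{1-K(p)}{p^2}=\int_0^1d\alpha\,e^{-\alpha p^2}.
$$

We also define

$$
c=2K-\eta Kh,\qquad g=\frac{D+2+\eta}{2}-\eta K,\qquad \Delta_\phi=\frac{D-2+\eta}{2}.
$$

Substituting $S=\frac12\int_p\frac{p^2}{K(p)}\phi(p)\cdot\phi(-p)+V$ into the fixed-point equation of [5] gives $\mathcal F[V]=0$, where

$$
\begin{aligned}
\mathcal F[V]={}&\int_p(g+p\cdot\partial_p)\phi(p)\cdot\frac{\delta V}{\delta\phi(p)}-\frac\eta2\int_pp^2\phi(p)\cdot\phi(-p)\\
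&+\frac12\int_pc(p)\left[\frac{\delta^2V}{\delta\phi(p)\cdot\delta\phi(-p)}-\frac{\delta V}{\delta\phi(p)}\cdot\frac{\delta V}{\delta\phi(-p)}\right].
\end{aligned}\tag{2}
$$

We expand $V=\sum_n\frac1{n!}\int V_n\,\phi(p_1)\cdots\phi(p_n)\,\delta(\sum p_i)$ over even $n$. Each $V_n$ is a sum, over pairings of the $O(N)$ indices, of Kronecker deltas times a scalar function. For example, $V_4=\lambda$ stands for the interaction $\frac\lambda8(\phi\cdot\phi)^2$. Bounds on a vertex refer to this scalar function.

We equate the coefficients of each pairing, so $N$ enters only as a factor for each closed index loop. It may be any real number $N\ge0$.

### 2.2 Composite operators and the energy-momentum tensor

A composite operator $O(P)$ has vertices $O_n$ defined in the same way, with $\delta(\sum p_i-P)$. Let $\mathcal L$ be the linearization of $\mathcal F$ in $V$ at fixed $\eta$, and set

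$$
\mathcal D\,O=(D+P\cdot\partial_P-\mathcal L)\,O.
$$

An operator has scaling dimension $\Delta$ if $\mathcal DO=\Delta O$.

With $v(p)=\delta V/\delta\phi(-p)$, define

$$
[\phi(p)]=\phi(p)-h(p)v(p),\qquad J(p)=p^2\phi(p)+K(p)v(p),
$$

$$
\mathcal A_qX=-e^SK(q)\frac{\delta}{\delta\phi(q)}\big(Xe^{-S}\big)=J(-q)X-K(q)\frac{\delta X}{\delta\phi(q)}.
$$

The number operator and the operator for local translations are

$$
\mathcal N(P)=\int_q\mathcal A_q\cdot[\phi(q+P)],\qquad W_\nu(P)=-\int_q(q+P)_\nu\,\mathcal A_q\cdot[\phi(q+P)].\tag{3}
$$

Following [8], we look for a symmetric tensor obeying the Ward identity and the trace identity:

$$
P_\mu\Theta_{\mu\nu}(P)=W_\nu(P),\qquad \Theta_{\mu\mu}(P)=-\Delta_\phi\,\mathcal N(P).\tag{4}
$$

### 2.3 Vertex functions in D dimensions

A vertex is a function of the scalar products of its momenta. A symmetric tensor is contracted with an auxiliary vector $\xi$, which we count as one more momentum.

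Let $x=(x_i)$ be real numbers subject to the same linear constraint as the momenta, if there is one. A complex quadratic form $Q(x)=\sum Q_{ij}x_ix_j$ defines $Q(p)=\sum Q_{ij}\,p_i\cdot p_j$. Put $\|Q\|=\sup|Q(x)|/|x|^2$. We call $Q$ *$\delta$-admissible* if

$$
|\mathrm{Im}\,Q(x)|\le\mathrm{Re}\,Q(x)+\delta|x|^2\quad\text{for all }x.
$$

Let $\mathcal V$ consist of the functions which, for every $0<\delta\le\frac14$, can be written as

$$
f(p)=\int d\mu(Q)\,e^{-Q(p)},
$$

with $\mu$ a finite complex measure of compact support on the $\delta$-admissible forms. For an integer $m\ge1$ define

$$
\|f\|=\inf_\mu\int d|\mu|(Q)\,(1+\|Q\|)^m.
$$

This norm increases as $\delta$ decreases or $m$ increases. For real momenta, $|f(p)|\le\|f\|e^{\delta\sum p_i^2}$.

The elements of $\mathcal V$ are entire. The class is closed under products, derivatives and linear substitutions of momenta, since we may start from a smaller $\delta$. It contains the polynomials, by (17) below.

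By a *line factor* we mean a function $\int d\nu(z)e^{-zp^2}$ with $\nu$ supported in $|\mathrm{Im}\,z|\le\mathrm{Re}\,z$. The norm $\inf\int(1+|z|)^md|\nu|$ on line factors is submultiplicative. The functions $K$, $h$, $c$ and $KV_2$ are line factors.

Loop integrals are done Gaussian by Gaussian, using the following lemma.

**Lemma 1.** *Let $\mathcal Q(x,y)$ be a form in the external variables $x$ and $L$ loop variables $y$, with loop block $M$. Suppose*

$$
\mathrm{Re}\,\mathcal Q-|\mathrm{Im}\,\mathcal Q|\ge(1-2\delta)\mathcal Q_0-\delta|x|^2,
$$

*where $\mathcal Q_0\ge0$ is real and its loop block has determinant $U>0$. Then the Gaussian integral is $(4\pi)^{-LD/2}(\det M)^{-D/2}e^{-Q'(p)}$, with $Q'$ $\delta$-admissible. For $|\epsilon|\le1$,*

$$
\|Q'\|\le4\|\mathcal Q(\cdot,0)\|+5\delta,\qquad|(\det M)^{-D/2}|\le e^{C(\delta+|\epsilon|)L}\,U^{-\mathrm{Re}D/2}.
$$

In particular, $f\mapsto\int_qK(q)f(q,-q,\dots)$ is a bounded map, analytic in $\epsilon$.

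This map does not depend on the choice of $\mu$. For large integer $D$ it is an ordinary integral. As a function of $D$ it is analytic, and bounded by $Ce^{C\,\mathrm{Re}D+\pi|\mathrm{Im}D|/8}$ for $\mathrm{Re}D\ge0$. Carlson's theorem therefore fixes it for all $D$.

The same argument applies to identities with two loop integrations. If such an identity holds for arbitrary vertices in $\mathcal V$ at all large integers $D$ and $N$, it holds for all $D$ and $N$. This covers the functional manipulations below, each of which is valid for arbitrary $V$ when the terms containing $\mathcal F[V]$ are kept.

Let $\mathcal E=\sum_ip_i\cdot\partial_{p_i}$. For an integer $y$, let $T_yf$ be the part of degree $y$ in the Taylor series of $f$. It vanishes for odd or negative $y$. Let $R_yf$ be the unique entire solution of

$$
(\mathcal E-y)R_yf=f-T_yf,\qquad T_yR_yf=0.
$$

For tensors, including $\xi$ in $\mathcal E$ only shifts $y$ by the rank.

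**Lemma 2.** *$T_y$ and $R_y$ map $\mathcal V$ to itself, and they are bounded if $2m>y$.*

Both lemmas are proved in Appendix A. We always take $m$ large enough.

### 2.4 Series of factorial growth

We say that a formal series $f=\sum f^{(k)}\epsilon^k$ belongs to $\mathcal B$ if, in each of the above norms,

$$
\limsup_{k\to\infty}\left(\frac{\|f^{(k)}\|}{k!}\right)^{1/k}\le\frac3{N+8}.
$$

Its Borel transform $\sum f^{(k)}t^k/k!$ then converges for $|t|<(N+8)/3$.

For $\rho>0$ and an integer $s\ge1$, define the submultiplicative seminorm

$$
|f|_s=\sum_{k\le s}\|f^{(k)}\|\,(\rho/s)^k.
$$

The inequality $k!\le e\sqrt k\,(k/e)^k$, valid for $k\ge1$, gives

$$
\sum_{k=j}^{s+2}k!\,(\sigma/s)^k=O(s^{-j})\qquad\text{for fixed }j\text{ and }0<\sigma<e.\tag{5}
$$

Together with $s^s\le e^ss!$, this shows that $f\in\mathcal B$ exactly when $\sup_s|f|_s<\infty$ for every

$$
\rho<\rho_*=e(N+8)/3.
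$$

Thus $\mathcal B$ is closed under bounded multilinear operations. By (5), $|f-f^{(0)}|_s\to0$, so $\mathcal B$ also contains the reciprocal of any of its scalar series with nonzero constant term.

## 3 Wilson-Fisher Fixed Point to All Orders

We seek $V=\sum_{k\ge1}\epsilon^kV^{(k)}$ and $\eta=\sum_{k\ge1}\epsilon^k\eta^{(k)}$, where each $V^{(k)}$ is a polynomial in $\phi$ with vertices in $\mathcal V$. The field is normalized by $T_2V_2=0$.

### 3.1 Equations for the vertices

Define

$$
y_n=D-\frac{n(D-2)}2,\qquad w(p)=\eta\left(\tfrac12-K(p)\right)-c(p)V_2(p).
$$

The function $w$ is a line factor. Equation (2) gives

$$
(\mathcal E-2)V_2+\eta p^2=\eta(1-2K)V_2-cV_2^2+\frac12\int_qc(q)V_4(q,-q,p,-p),\tag{6}
$$

and for $n\ge4$,

$$
\begin{aligned}
(\mathcal E-y_n)V_n={}&\sum_iw(p_i)V_n+\frac12\int_qc(q)V_{n+2}(q,-q,p_1,\dots,p_n)\\
&-\frac12\sum_{3\le|I|\le n-3}c(p_I)\,V_{|I|+1}V_{n-|I|+1}.
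\end{aligned}\tag{7}
$$

Here $I$ is the set of legs attached to the first factor, and $p_I=\sum_{i\in I}p_i$. The indices of joined legs are contracted.

### 3.2 Solving the equations for n ≥ 6

For $n\ge6$ the operator $\mathcal E+n-4$ is invertible. Given $V_2$, $V_4$ and $\eta$, equation (7) therefore determines the other vertices uniquely, by induction upward in the order and downward in $n$.

To write the solution, introduce $V_n(\tau;p)=e^{y_n\tau}V_n(e^{-\tau}p)$. Then $-\partial_\tau V_n(\tau)$ equals the right side of (7), with $w(p)$ replaced by $w(e^{-\tau}p)$ and $c(q)$ by $e^{-2\tau}c(e^{-\tau}q)$. For $n\ge6$ each order of $V_n(\tau)$ vanishes as $\tau\to\infty$. Integrating and iterating gives

$$
V_n=\sum_{k\ge n/2-1}\mathcal G_{n,k}.\tag{8}
$$

Here $\mathcal G_{n,k}$ is a sum over connected graphs with $k$ quartic vertices, with the following rules.

1. Each Wick contraction has weight $(-1)^{k-1}/(k!\,8^k)$, and each closed index loop gives $N$.

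2. Each internal line $l$ has a scale $\tau_l>0$, and $\alpha_l=e^{-2\tau_l}$. A half-line $e$ has the scale $\tau_e$ of its line, or $0$ if it is external. The scale $\tau_v$ of a vertex is the largest scale of its half-lines.

3. A *cluster* at scale $\tau$ is a connected component of the graph formed by the lines with $\tau_l>\tau$ and their end points. Its legs are the remaining half-lines at its vertices. We integrate only over scales for which every cluster has more than four legs.

4. The factors for a line, a vertex and a half-line $e$ at $v$ are, respectively,

$$
d\alpha_l\,e^{-\alpha_lq^2}\Big(1-\frac\eta2h(e^{-\tau_l}q)\Big),\qquad V_4(\tau_v;\cdot),\qquad\exp\int_{\tau_e}^{\tau_v}d\tau\,w(e^{-\tau}q).
$$

To verify (8), replace the lowest scale $0$ by $\tau$ and differentiate. The external half-lines give the $w$ term of (7). The boundary term removes the line of lowest scale. This gives the loop term if the graph stays connected, and the tree term otherwise.

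The map $\mathcal G_{n,k}$ is $k$-linear in $V_4$ and is a power series in $\epsilon$, $\eta$ and $V_2$. Our main estimate, proved in the appendices, is the following.

**Lemma 3.** *Let $b>a\equiv3/(16\pi^2)$, and fix $n$ and $m$. For all sufficiently small $\delta$ there are $C,r>0$ such that the part of $\mathcal G_{n,k}$ of total degree $j$ in $(\epsilon,\eta,V_2)$ has multilinear norm at most $C\,k!\,b^kr^{-j}$.*

### 3.3 Fixed-point value of the coupling at leading order

At first order the equations give $V_n^{(1)}=0$ for $n\ge6$, $\eta^{(1)}=0$, and the constants

$$
V_4^{(1)}=\lambda_1,\qquad V_2^{(1)}=\mu_1=-\frac{(N+2)\lambda_1}{32\pi^2}.
$$

Since $(\mathcal E+2)h=2K$, the vertex $V_6^{(2)}$ is the sum of $-\lambda_1^2h(p_I)$ over the ten channels.

Insert this in (7) for $n=4$ at zero momentum. The four channels with $q$ and $-q$ on the same side cancel the $w$ term. The other six give $-2(N+8)\lambda_1^2\int_qKh$, and $\int_qKh=1/(32\pi^2)$ in four dimensions. Hence

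$$
\lambda_1-\frac{N+8}{16\pi^2}\lambda_1^2=0.\tag{9}
$$

We take the nonzero root, $\lambda_1=16\pi^2/(N+8)$. Then $a\lambda_1=3/(N+8)$.

### 3.4 Higher orders and the anomalous dimension

Write

$$
V_4=\epsilon(\lambda_1+x_4),\qquad V_2=\epsilon(\mu_1+x_2),\qquad\eta=\epsilon x_0,
$$

where $x=(x_4,x_2,x_0)$ is $O(\epsilon)$. Let $\epsilon^2Y$ be the right side of (7) for $n=4$, with $V_6$ given by (8). Let $\mathsf L$ denote the loop operation $\int_qK$ at $D=4$. The remaining equations are

$$
\begin{aligned}
(1-T_0)x_4&=\epsilon R_0(x_4+Y),\\
(\mathcal E-2)x_2+x_0p^2-\mathsf Lx_4&=\epsilon Y',\\
\lambda_1+T_0x_4+T_0Y&=0.
\end{aligned}\tag{10}
$$

Here $Y'$ collects the other terms of (6). It is a bounded polynomial map of $x$, analytic in $\epsilon$. At $\epsilon=0$, $Y$ is a bounded quadratic polynomial in $x$.

Let $\Lambda x$ be the part of (10) linear in $x$ at $\epsilon=0$. It has a bounded inverse, obtained in three steps:

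- The first line determines $(1-T_0)x_4$. Put $t=T_0x_4$.
- Applying $T_2$ and $R_2$ to the second line determines $x_0$ and $x_2$ in terms of $t$. The only $t$ dependence is a term $t\mu_1/\lambda_1$ in $x_2$.
- The $t$ dependence is thus the shift $\lambda_1\to\lambda_1+t$. By (9), its coefficient in the third line is $1-2=-1$, so that line determines $t$.

The system can now be written as

$$
x=\Lambda^{-1}\big[B(x,x)+\epsilon\Psi(\epsilon,x)\big],\tag{11}
$$

with $B$ bounded and bilinear. The coefficient of $\epsilon^j$ on the right involves only $x^{(i)}$ with $i<j$. So (11) is a recursion with exactly one solution.

As a check, its first step gives, up to a constant,

$$
V_4^{(2)}=-\lambda_1\mu_1\sum_ih(p_i)-\lambda_1^2\big[(N+4)F(p_1+p_2)+2F(p_1+p_3)+2F(p_1+p_4)\big],
$$

with $F(p)=\frac12\int_qh(q)[h(q+p)-h(q)]$, as in [5]. In the $p^2$ part of (6), the first term cancels against $cV_2^2$. What remains is the known value

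$$
\eta^{(2)}=\frac{3(N+2)\lambda_1^2}{(4\pi)^4}\int_0^1\!\!\int_0^1\frac{\alpha\beta\,d\alpha\,d\beta}{(\alpha+\beta+\alpha\beta)^3}=\frac{N+2}{2(N+8)^2}.
$$

### 3.5 Large orders

Fix $\rho<\rho_*$. Since $a\lambda_1\rho_*=e$, we can choose $b>a$ and $x_*>0$ with $b\rho(\lambda_1+x_*)<e$. Take $\delta$ as in Lemma 3.

Suppose $|x|_s\le x_*$. Then $\epsilon$, $\eta$ and $V_2$ have seminorms $O(1/s)$, so the sum over $j$ in Lemma 3 converges for large $s$. By (5), the graphs with $k\ge3$ contribute to $|Y|_s$ at most

$$
Cs^2\sum_{k=3}^{s+2}k!\left(\frac{b\rho(\lambda_1+x_*)}{s}\right)^k=O(1/s).
$$

Every other term of $\epsilon\Psi$ is analytic in $\epsilon$ and $x$ and has an explicit factor $\epsilon$. Thus $|\epsilon\Psi|_s\le C/s$.

Let $x_{[j]}$ be the solution truncated at order $j$. As long as $|x_{[j]}|_s\le x_*$, equation (11) gives

$$
|x_{[j+1]}|_s\le C|x_{[j]}|_s^2+C/s,\tag{12}
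$$

with $C$ independent of $j$ and $s$. Starting from $x_{[0]}=0$, we get $|x|_s\le2C/s$ for all large $s$.

Using Lemma 3 and (5) once more in (8) gives $|V_n|_s=O(1/s)$ for each $n$. The bounds for larger $\delta$ follow from the monotonicity of the norm. Collecting these results:

**Theorem 1.** *For each $N\ge0$, equation (2) has exactly one formal solution of the form stated above with $V^{(1)}\ne0$. The polynomial $V^{(k)}$ has degree at most $2k+2$. The series $\eta$ and all vertices $V_n$ belong to $\mathcal B$. In particular, (1) holds.*

## 4 Composite Operators

We consider $O(N)$ singlets that are scalars or symmetric tensors of a fixed rank. At each order in $\epsilon$ they are required to have finitely many vertices, all in $\mathcal V$. In terms of vertices,

$$
\begin{aligned}
(\mathcal DO)_n={}&\Big(\mathcal E+\frac{n(D-2)}2-\sum_iw(p_i)\Big)O_n\\
&-\frac12\int_qc(q)O_{n+2}-\sum_{|I|\ge3}c(p_I)V_{|I|+1}O_{n-|I|+1}.
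\end{aligned}\tag{13}
$$

At $\epsilon=0$ this becomes $\mathcal D_0=\mathcal E+n-\mathsf L$.

A monomial has *level* $d$ if its number of fields plus its degree in momenta is $d$. Let $\Pi_d$ extract the level $d$ part of the Taylor expansion of an operator. Let $\mathbf m$ be a row of basis polynomials of level $d$. We look for a row $O$ of operators and a matrix $\gamma=O(\epsilon)$ with

$$
\mathcal DO=O(d+\gamma),\qquad\Pi_dO=\mathbf m.\tag{14}
$$

### 4.1 Solving the equations

The operation $\mathsf L$ lowers the level of a polynomial. Hence $O^{(0)}$ is $\mathbf m$ plus uniquely determined polynomials of lower level.

Each higher order has the form

$$
(\mathcal D_0-d)X-O^{(0)}\Gamma=Z,\qquad\Pi_dX=0,\tag{15}
$$

with $Z$ known. We solve this downward in $n$. At each $n$, the obstruction to inverting $\mathcal E+n-d$ is the Taylor term of degree $d-n$. It fixes the rows of $\Gamma$ belonging to basis elements with $n$ fields, and $R_{d-n}$ then gives $X_n$. So (15) has a unique solution $(X,\Gamma)$, and (14) has one too.

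For the bound we repeat Section 3.2 with

$$
O_n(\tau;p)=e^{(d-n(D-2)/2)\tau}\,O_n(e^{-\tau}p)\,e^{\gamma\tau}.
$$

This expresses each $O_n$ with $n>d$ by graphs with $k\ge1$ quartic vertices and one *root* $O_{n_0}$, where $n_0\le d$. A cluster containing the root must have more than $d$ legs. The appendices prove Lemma 3 for these graphs as well, with $\gamma$ included among the small variables.

Now take as unknowns $x=(O_n-O_n^{(0)}\text{ for }n\le d;\ \gamma)$. The linear part of their equations is (15), which has a bounded inverse by Lemmas 1 and 2. There is a quadratic term $(O-O^{(0)})\gamma$. Every other term contains $\epsilon$, $\eta$ or a vertex of $V$. By Theorem 1, Lemma 3 and (5), these terms together have seminorm $O(1/s)$ while $|x|_s$ is small. Thus (12) holds again.

**Theorem 2.** *At every level $d$, equation (14) has a unique formal solution. All its vertices, and the anomalous dimension matrix $\gamma$, belong to $\mathcal B$.*

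### 4.2 Normal products and critical exponents

For a polynomial $\pi=\mathbf mC$, with $C$ a column of formal series, write $\mathsf N[\pi]=OC$. This is the analogue of Zimmermann's normal product [20].

**Lemma 4.** *If a finite row of operators obeys $\mathcal DX=X(d+\Gamma)$ with $\Gamma=O(\epsilon)$, then $X=\mathsf N[\Pi_dX]$.*

*Proof.* Write $\Pi_dX=\mathbf mC$ and $X'=X-OC$. Then $\Pi_dX'=0$ and

$$
\mathcal DX'-X'(d+\Gamma)=O(C\Gamma-\gamma C).
$$

The lowest nonzero order of the pair $(X',\,C\Gamma-\gamma C)$ would solve (15) with $Z=0$. By uniqueness, there is no such order. ∎

By (13), $\mathcal D$ commutes with contraction of spatial indices, and $\mathcal DP_\mu=P_\mu(\mathcal D+1)$. Lemma 4 then shows that $\mathsf N$ commutes with contraction and with multiplication by $P_\mu$.

The single scalar at level 2 has dimension $\Delta_{\phi^2}=D-1/\nu$. There are three scalars at level 4. Two of them are $P^2\mathsf N[\phi^2]$ and $\mathcal N$, with dimensions $\Delta_{\phi^2}+2$ and $D$ (Section 5.1). The third dimension, $D+\omega$, follows from $\mathrm{tr}\,\gamma$. Hence the exponents $\nu$ and $\omega$ belong to $\mathcal B$, as $\eta$ does.

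## 5 Construction of the Energy-Momentum Tensor at Arbitrary Momentum

### 5.1 Scaling dimensions of $\mathcal N$ and $W_\nu$

We first check that the operators (3) have the dimensions expected from [8]. The definition of $\mathcal L$ and the first derivative of $\mathcal F[V]=0$ give

$$
\mathcal L\phi=(g+p\cdot\partial_p)\phi-cv,\qquad\mathcal Lv=(D-g+p\cdot\partial_p)v+\eta p^2\phi.
$$

Using $p\cdot\partial_pK=-2p^2K$ and $p\cdot\partial_ph=2K-2h$, we find

$$
\mathcal L[\phi]=(D-\Delta_\phi+p\cdot\partial_p)[\phi],\qquad\mathcal LJ=(\Delta_\phi+p\cdot\partial_p)J.
$$

In the commutator of $\mathcal L$ and $\mathcal A_q$, the terms with two derivatives of $V$ cancel. This leaves

$$
[\mathcal L,\mathcal A_q]X=\big(\mathcal LJ(-q)\big)X+\big[q^2c+K(g-D-q\cdot\partial_q)\big]\frac{\delta X}{\delta\phi(q)}.
$$

Since $q^2c+K(g-D)=-(\Delta_\phi+q\cdot\partial_q)K$, the right side is $(\Delta_\phi+q\cdot\partial_q)\mathcal A_qX$.

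So $\mathcal L$ acts on $\mathcal A_q\cdot[\phi(p)]$ as $D+p\cdot\partial_p+q\cdot\partial_q$. Setting $p=q+P$ and integrating by parts in $q$, we obtain

$$
\mathcal D\mathcal N=D\,\mathcal N,\qquad\mathcal DW_\nu=(D+1)W_\nu.
$$

By Lemma 4, $\mathcal N=\mathsf N[\Pi_4\mathcal N]$ and $W_\nu=\mathsf N[\Pi_5W_\nu]$.

### 5.2 Solving the Ward identity

For two fields put $P=p_1+p_2$ and $r=p_1-p_2$. Bose symmetry allows only the following polynomials:

$$
(\Pi_5W_\nu)_2=A_1P^2P_\nu+A_2r^2P_\nu+A_3(P\cdot r)r_\nu,\qquad(\Pi_5W_\nu)_4=A_4P_\nu,
$$

$$
(\Pi_4\mathcal N)_2=B_1P^2+B_2r^2,\qquad(\Pi_4\mathcal N)_4=B_3.
$$

Define $\Theta_{\mu\nu}=\mathsf N[t_{\mu\nu}]$, where

$$
\begin{aligned}
(t_{\mu\nu})_2&=\delta_{\mu\nu}(A_1P^2+A_2r^2)+A_3r_\mu r_\nu-\frac{DA_1+\Delta_\phi B_1}{D-1}\,(\delta_{\mu\nu}P^2-P_\mu P_\nu),\\
(t_{\mu\nu})_4&=A_4\delta_{\mu\nu}.
\end{aligned}\tag{16}
$$

The transverse term is the usual improvement term [21]. Since $P_\mu t_{\mu\nu}=\Pi_5W_\nu$, the Ward identity in (4) holds at every momentum.

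The coefficients in (16) belong to $\mathcal B$. By (3), they are built from Taylor coefficients of $V_2$ and $V_4$, and of one-loop integrals of $V_4$ and $V_6$. For a single Gaussian $e^{-Q}$, each such coefficient is analytic in $|\epsilon|<1$ and bounded by a fixed polynomial in $\|Q\|$. It is therefore a bounded functional for large $m$, and Theorem 1 applies.

### 5.3 The trace identity

Translation invariance gives $W_\nu(0)=0$. We also use the form of the ERG equation given in [8, eq. (B5)], which in our conventions reads

$$
\mathcal F[V]=\int_q\mathcal A_q\cdot(D-\Delta_\phi+q\cdot\partial_q)[\phi(q)].
$$

One recovers (2) from it by inserting $J$ and $[\phi]$ and integrating by parts. Differentiating the Ward identity with respect to $P_\nu$ at $P=0$ now gives

$$
\Theta_{\mu\mu}(0)+\Delta_\phi\mathcal N(0)=-\mathcal F[V]=0.
$$

At general momentum, $\Theta_{\mu\mu}+\Delta_\phi\mathcal N=\mathsf N[\pi]$, where

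$$
\pi_2=C_1P^2+C_2r^2,\qquad\pi_4=C_3.
$$

These are Taylor coefficients of the operator itself. Its vanishing at $P=0$ forces $C_2=C_3=0$. The transverse term in (16) was chosen to make $C_1=0$. So the trace identity holds for all $P$.

Finally, the only conserved symmetric polynomials of level 4 are multiples of $(\delta_{\mu\nu}P^2-P_\mu P_\nu)\phi^2$, and this has nonzero trace. The normal product $(\mathcal D-D)\Theta_{\mu\nu}$ is conserved and traceless, so it vanishes. By Lemma 4, the same argument applies to the difference of two solutions of (4) of dimension $D$.

**Theorem 3.** *To all orders in $\epsilon$, there is exactly one symmetric singlet tensor of dimension $D$ satisfying (4) at all momenta. It is given by (16), and all its vertices belong to $\mathcal B$.*

Apply $\partial_\rho\partial_\nu-\frac12\delta_{\rho\nu}\partial^2$ to the Ward identity at $P=0$, and use the trace identity as in [8]. The result is the special conformal Ward identity

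$$
\int_q\mathcal A_q\cdot\Big(q_\nu\partial_\nu\partial_\rho-\tfrac12q_\rho\partial^2+(D-\Delta_\phi)\partial_\rho\Big)[\phi(q)]=0,
$$

which therefore holds to all orders.

## 6 Summary and Conclusions

We have obtained three results for the $O(N)$ model with a finite cutoff.

1) The fixed-point Wilson action exists and is unique to all orders in $\epsilon$. It is generated by (8) and (11).

2) The Borel transforms of its vertices, of singlet composite operators, and of their anomalous dimension matrices converge for $|t|<(N+8)/3$. The first UV renormalon of the four-dimensional theory would correspond to $t=2$ under $\lambda=\lambda_1\epsilon$. This point is inside the disc, so there is no such singularity in these series.

3) The energy-momentum tensor exists at all momenta and satisfies the local trace identity. This gives conformal invariance to all orders without assumptions on the operator spectrum.

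These are statements about formal series, for the cutoff function $e^{-p^2}$. We have not proved a matching lower bound on the coefficients, or Borel summability. Summability would require continuing the Borel transform along the whole positive axis.

## Appendix A: Estimates for the Vertices

### A.1 Proof of Lemma 1

Let $M_0$ be the loop block of $\mathcal Q_0$. The numerical range of $M_0^{-1/2}MM_0^{-1/2}$ lies in $\mathrm{Re}\,z-|\mathrm{Im}\,z|\ge1-2\delta$. Its eigenvalues therefore have modulus at least $1-2\delta$ and argument at most $\pi/4$ in size. This gives the determinant bound.

Let $\beta$ be the symmetric bilinear form of $\tilde{\mathcal Q}=\mathcal Q+\delta|x|^2$. For real $x$, let $u=(x,y_*)$, where $y_*$ is the complex stationary point. Then $\beta(u,(0,y))=0$ for every complex $y$. Hence

$$
z\equiv Q'(x)+\delta|x|^2=\beta(u,\bar u)=\tilde{\mathcal Q}(\mathrm{Re}\,u)+\tilde{\mathcal Q}(\mathrm{Im}\,u).
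$$

It follows that $|\mathrm{Im}\,z|\le\mathrm{Re}\,z$, so $Q'$ is admissible.

We also have $z=\beta(u,(x,0))$. The imaginary part of $\beta$ is dominated by its real part, so the Cauchy–Schwarz inequality gives

$$
|z|^2\le4\,\mathrm{Re}\,z\;\mathrm{Re}\,\tilde{\mathcal Q}(x,0).
$$

This is the bound on $\|Q'\|$. ∎

### A.2 Proof of Lemma 2

It suffices to treat $f=e^{-Q}$. Put $z_0=\delta/(2+2\|Q\|)$. The form $zQ$ is admissible for $0\le z\le1$. It is also admissible for complex $|z|\le z_0$, even if $Q$ is not. Cauchy's formula gives

$$
T_{2j}e^{-Q}=\oint_{|z|=z_0}\frac{dz}{2\pi i\,z^{j+1}}\,e^{-zQ},\qquad\|T_{2j}e^{-Q}\|\le2^mz_0^{-j}.\tag{17}
$$

Comparing Taylor series shows that

$$
R_yf=\sum_{0\le2j<y}\frac{T_{2j}f}{2j-y}+\frac12\int_0^1\frac{dz}{z^{1+y/2}}\Big(e^{-zQ}-\sum_{0\le2j\le y}z^jT_{2j}f\Big).
$$

For $y<0$ the bound is immediate. For $y\ge0$, split the integral at $z_0/2$. Below that point, the Cauchy remainder formula bounds the norm of the bracket by $C(z/z_0)^{\lfloor y/2\rfloor+1}$. Above it, bound the terms separately. The total is at most

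$$
Cz_0^{-y/2}(1+|\ln z_0|)+C\|Q\|^m\le C'(1+\|Q\|)^m.\qquad∎
$$

### A.3 Reduction of Lemma 3 to four dimensions

Consider graphs with a root of valence $n_0\le d$, $k$ other vertices, and $n>d$ legs. For the action, choose one quartic vertex as the root and put $d=n_0=4$. The resulting shift in $k$ only changes the bound by a polynomial factor. Such a graph has at most $2k$ lines and $L\le k$ loops.

Let a cluster $c$ have $n_c$ legs. Put $d_c=d$ if it contains the root and $d_c=4$ otherwise. Define

$$
\Omega=\int_0^\infty d\tau\sum_c(n_c-d_c),\qquad\ell=\int_0^\infty d\tau\sum_cn_c=\sum_v\sum_{e\in v}(\tau_v-\tau_e).
$$

In the allowed region $n_c>d_c$. Therefore $\Omega\ge\kappa\ell$, with $\kappa=1/(1+\max(d,4))$. Also, every scale is at most $\ell$.

The loop determinant of $\sum\alpha_lq_l^2$ is

$$
U=\sum_{\mathsf T}\prod_{l\notin\mathsf T}\alpha_l,
$$

where $\mathsf T$ runs over spanning trees. Let $G_\tau$ be the set of lines with $\tau_l>\tau$. Let $L_\tau$ be its number of loops, and $\mathrm{rk}\,G_\tau$ the size of a maximal forest in it. Put

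$$
X_\tau(\mathsf T)=\mathrm{rk}\,G_\tau-|\mathsf T\cap G_\tau|\ge0.
$$

Then

$$
U=u\,e^{-2\int d\tau L_\tau},\qquad u=\sum_{\mathsf T}e^{-2\int d\tau X_\tau(\mathsf T)},\qquad1\le u\le4^k.\tag{18}
$$

The lower bound comes from the tree built greedily from the highest scales.

Insert Gaussian representations for all vertices and line factors. Since $\tau_v\ge\tau_e$, the form of a rescaled vertex obeys

$$
\mathrm{Re}\,Q-|\mathrm{Im}\,Q|\ge-\delta\sum_{e\in v}e^{-2\tau_e}x_e^2.
$$

For a tensor root there is a further term $-\delta x_\xi^2$. Line factors contribute nonnegatively. Each line has two ends, so Lemma 1 applies with $\mathcal Q_0=\sum\alpha_lx_l^2$.

Route the external momenta through a spanning tree. At zero loop momenta, each line then carries a partial sum of them. Lemma 1 bounds the weight $(1+\|Q'\|)^m$ by $Ck^m$ times the product of the weights of the inserted Gaussians.

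Next collect the powers of the scales. They come from $d\alpha_l=2\alpha_ld\tau_l$, from $(U/u)^{-D/2}$, and from the rescaled vertices. A cluster without the root, with $k_c$ vertices, $E_c$ lines and $L_c$ loops, contributes per unit $\tau$ the exponent

$$
DL_c-2E_c+\epsilon k_c=y_{n_c}.
$$

For a cluster containing an operator root, the same count gives $d-n_c(D-2)/2$. In every case the real part is at most $d_c-n_c+|\epsilon|n_c/2$.

The remaining factors are bounded as follows.

- The half-line factors and $e^{\gamma\tau}$ contribute at most $e^{(\|w\|+\|\gamma\|)\ell}$.
- The factors $1-\eta h/2$ contribute at most $e^{C|\eta|k}$.
- The error in Lemma 1, and the replacement of $D$ by $4$ in the powers of $u$ and $4\pi$, contribute at most $e^{C(\delta+|\epsilon|)k}$.

The first two bounds also hold term by term in the expansion in $\eta$, $V_2$ and $\gamma$. Suppose these variables and $\epsilon$ have size at most $r$. The multilinear norm of the graph sum is then majorized by

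$$
Ck^m\,e^{C(\delta+r)k}\,I_k(Cr),
$$

where

$$
I_k(\theta)=\frac1{k!\,8^k}\sum_GN^{\text{index loops}}(4\pi)^{-2L}\int_{\text{allowed}}\prod_l2d\tau_l\;e^{-\Omega+\theta\ell}\,u^{-2}.
$$

The sum runs over connected Wick contractions.

Appendix B shows that there is a constant $M$ such that, for $0\le\theta\le\kappa/4$,

$$
\limsup_{k\to\infty}\big(I_k(\theta)/k!\big)^{1/k}\le a\,e^{M\theta}.\tag{19}
$$

Take $\delta$ and $r$ small, and use Cauchy's estimate in $\epsilon$. After decreasing $r$ once more, this gives Lemma 3. At each fixed order the forms $Q'$ range over a bounded set, so the coefficients lie in $\mathcal V$.

## Appendix B: Asymptotic Behavior of the Sum over Graphs

We prove (19) in three steps. We discard graphs spread over many scales, move the others into a bounded range of scales, and estimate the resulting cutoff theory.

### B.1 Graphs spread over many scales

There are $H=4k+n_0$ half-lines. Give each one the label $j_e=\lfloor\tau_e\rfloor$. Let $n_j$ be the number with label $j$, and put $f_j=n_j/H$.

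Introduce parameters $M\ge1$ and $0<\zeta,\vartheta<1$. Call a label *rare* if $f_j<\vartheta$, and *common* otherwise. Call a graph with its scales *good* if $\ell\le Mk$ and at most $\zeta k$ half-lines have rare labels.

For fixed labels, the scale integration has volume at most one. The integrand is at most $C^ke^{-3\kappa\ell/4}$. Only half-lines with equal labels can be joined, so the number of contractions is at most

$$
H^n\prod_jn_j^{n_j/2}=H^nH^{H/2}\prod_ef_{j_e}^{1/2}.
$$

Let $o_v$ be the difference between the largest and smallest label at $v$. Then $\ell\ge\sum_v(o_v-1)$ and $\ell\ge j_{\max}$. We split $e^{-3\kappa\ell/4}\prod f^{1/2}$ into three factors.

(i) For a configuration that is not good,

$$
e^{-\kappa\ell/4}\prod_ef_{j_e}^{1/4}\le e^{-\kappa Mk/4}+\vartheta^{\zeta k/4}.
$$

(ii) A second copy of the same factor controls the sum over labelings at fixed $(n_j)$. At a quartic vertex, $\prod_{e\in v}f_{j_e}^{1/4}\le\sum_{e\in v}f_{j_e}$. Since $\sum_jf_j=1$,

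$$
\sum_{\text{labels at }v}e^{-\kappa o_v/4}\prod_{e\in v}f_{j_e}^{1/4}\le4\Big(\sum_{i\in\mathbb Z}e^{-\kappa|i|/12}\Big)^3.
$$

The root contributes at most $H^{n_0}$.

(iii) The last factor $e^{-\kappa\ell/4}$ controls the sum over $(n_j)$, because

$$
\sum_{j_{\max}\ge0}\binom{H+j_{\max}}{H}e^{-\kappa j_{\max}/4}=(1-e^{-\kappa/4})^{-H-1}.
$$

Since $H^{H/2}\le C^k(k!)^2$, the configurations that are not good contribute at most

$$
C_0^k\,k!\,\big(e^{-\kappa Mk/4}+\vartheta^{\zeta k/4}\big).
$$

Here $C_0$ does not depend on $M$, $\zeta$ or $\vartheta$. Fix $M$ so that $C_0e^{-\kappa M/4}<a$. For each $\zeta$, fix $\vartheta$ so that $C_0\vartheta^{\zeta/4}<a$. This contribution then satisfies (19).

### B.2 Reduction to a bounded range of scales

In this subsection $k$ is large, and $o_\zeta$ denotes quantities that tend to zero with $\zeta$ at fixed $M$.

Put $j_0=\lceil M/\zeta\rceil$. Let $\mathcal S$ be the union of the intervals $[i,i+1)$, $i\ge0$, with $i$ within $j_0$ of a common label. Its length is at most

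$$
\tau_0=(2j_0+1)/\vartheta,
$$

which does not depend on $k$. For good configurations there are at most $(Mk+2)^{1/\vartheta}$ possible sets $\mathcal S$.

Call a vertex *exceptional* if the interval spanned by the scales of its half-lines is not contained in $\mathcal S$. Either all its labels are rare, or that interval has length at least $j_0$. A good configuration therefore has at most $\zeta k+Mk/j_0\le2\zeta k$ exceptional vertices.

Close the gaps of $\mathcal S$ by defining new scales

$$
\tau_l'=|\mathcal S\cap[0,\tau_l]|\in[0,\tau_0].
$$

The corresponding $\Omega'$ and $u'$ are obtained by restricting the $\tau$ integrals in $\Omega$ and $u$ to $\mathcal S$. In particular $\Omega'\le\Omega$. We claim that

$$
u'\le e^{o_\zeta k}u.\tag{20}
$$

Suppose a spanning tree has $X_\tau(\mathsf T)>0$ for some $\tau\notin\mathcal S$. Then some line $l\in G_\tau$ joins two components of $\mathsf T\cap G_\tau$. Follow the path in $\mathsf T$ between its ends, and let $l'$ be the first line not in $G_\tau$. The vertex at which $l'$ begins also carries a line of $G_\tau$, so it is exceptional.

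Replace $l'$ by $l$. Since $\tau_l>\tau_{l'}$, no $X_\sigma$ increases, while $\sum_{\mathsf T}\tau_l$ strictly increases. Repeating this step ends with a tree $\mathsf T^*$ such that

$$
X_\sigma(\mathsf T^*)\le X_\sigma(\mathsf T)\ \text{ for all }\sigma,\qquad X_\sigma(\mathsf T^*)=0\ \text{ for }\sigma\notin\mathcal S.
$$

Thus the term of $\mathsf T$ in $u'$ is at most the term of $\mathsf T^*$ in $u$.

Every removed line touches an exceptional vertex, so $\mathsf T$ and $\mathsf T^*$ differ in at most $C\zeta k$ lines. Each $\mathsf T^*$ therefore comes from at most $\sum_{i\le C\zeta k}\binom{2k}{i}\le e^{o_\zeta k}$ trees. This proves (20).

The power counting of A.3 at $D=4$ gives

$$
e^{-\Omega'}u'^{-2}=e^{(d-n_0)\tau'_{\rm root}}\,\Phi(\tau'),\qquad\Phi=U^{-2}\prod_l\alpha_l.
$$

So the integrand on good configurations is at most $e^{d\tau_0}e^{(M\theta+o_\zeta)k}\Phi(\tau')$.

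It remains to change the integration variables. For lines with $\tau_l\in\mathcal S$, the map $\tau_l\mapsto\tau'_l$ is injective and preserves length. The other lines are rare, so their number $i$ is at most $\zeta k$. There are at most $e^{o_\zeta k}$ choices for which lines they are.

Order these $i$ lines so that each shares a vertex with an earlier one, or with a line whose scale is in $\mathcal S$. This is possible because the graph is connected. The corresponding scale differences have absolute values summing to at most $C\ell\le CMk$. Their integration volume is therefore at most

$$
(2CMk)^i/i!\le e^{o_\zeta k}.
$$

Finally, $U$ is affine in each $\alpha_l$ with nonnegative coefficients, so $|\partial\ln\Phi/\partial\tau_l|\le2$. The supremum of $\Phi$ over these $i$ variables in $[0,\tau_0]^i$ is thus at most $e^{2i}$ times its integral over that cube.

Altogether, the good configurations contribute at most a polynomial in $k$ times $e^{(M\theta+o_\zeta)k}Z_k$, where

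$$
Z_k=\frac1{k!\,8^k}\sum_GN^{\text{index loops}}(4\pi)^{-2L}\int_{e^{-2\tau_0}}^1\prod_ld\alpha_l\;U^{-2}.
$$

The restriction on clusters has been dropped, since all terms are nonnegative.

### B.3 The cutoff theory

The quantity $Z_k$ is a sum of Feynman amplitudes in $\mathbb R^4$ at zero external momenta, with the root at the origin. The propagator is

$$
\mathcal C(x)=\int_{e^{-2\tau_0}}^1\frac{d\alpha}{(4\pi\alpha)^2}\,e^{-x^2/4\alpha}>0.
$$

Each amplitude can only increase if we pass to a torus of side $R$ and periodize $\mathcal C$. Indeed, the amplitude in $\mathbb R^4$ consists of some of the terms in the sum over images. We may also increase $N$ to a positive integer.

Let $\varphi$ be the Gaussian field on the torus with this covariance. Put $\psi=\varphi+\hat e$, with $\hat e$ a constant unit vector that supplies the external legs. All Wick contractions are nonnegative, so

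$$
Z_k\le\frac{n!}{k!\,8^k}\Big\langle|\psi(0)|^{n_0}\,\|\psi\|_4^{4k}\Big\rangle.\tag{21}
$$

We use two standard inequalities. The first is the sharp Sobolev inequality in $\mathbb R^4$ [22]:

$$
\|f\|_4\le\sigma\|\nabla f\|_2,\qquad\sigma^4=\frac3{32\pi^2}.
$$

The second is Gaussian concentration [23]: a function of independent standard normal variables with Lipschitz constant $\sigma_R$ exceeds its mean by more than $\sigma_Rt$ with probability at most $e^{-t^2/2}$.

We apply the second to $\|\varphi\|_4$. The Fourier transform of $\mathcal C$ is at most $\min(1,p^{-2})$. Hence $\sigma_R$ is at most the supremum of $\|f\|_4$ on the torus subject to $\|f\|_2\le1$ and $\|\nabla f\|_2\le1$.

To bound this supremum, fix $0<\zeta'<1$. Choose $0\le\chi\le1$ vanishing on the boundary of a fundamental cell, equal to $1$ on a fraction $1-\zeta'$ of it, and with $|\nabla\chi|\le C_{\zeta'}/R$. Averaging over translations shows that some translate satisfies $\|\chi f\|_4^4\ge(1-\zeta')\|f\|_4^4$. The Sobolev inequality for $\chi|f|$ then gives

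$$
\sigma_R\le\sigma\,(1-\zeta')^{-1/4}(1+C_{\zeta'}/R).
$$

Thus $\limsup_{R\to\infty}\sigma_R\le\sigma$.

At fixed $R$ and $\tau_0$ the mean of $\|\varphi\|_4$ is finite. Concentration therefore gives

$$
\big\langle\|\psi\|_4^p\big\rangle^{1/p}\le(1+o(1))\,\sigma_R\sqrt{p/e}\qquad(p\to\infty).
$$

Apply Hölder's inequality to (21) with exponents $k+1$ and $(k+1)/k$. The factor containing $\psi(0)$ grows only polynomially in $k$. We obtain

$$
\limsup_{k\to\infty}(Z_k/k!)^{1/k}\le\frac{16\sigma_R^4}{8}.
$$

Letting $R\to\infty$ replaces the right side by $2\sigma^4=3/(16\pi^2)=a$. This bound does not depend on $\tau_0$, so we can let $\zeta\to0$ in B.2. This proves (19) and completes the proof of Lemma 3. ∎
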